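\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linktocpage=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\icat}{\mathbf{Cat}_\infty}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\Monoid}{\mathbf{Mon}}
\newcommand{\LMod}{\mathbf{LMod}}
\newcommand{\LFib}{\mathbf{LFib}}
\newcommand{\PTh}{\mathbf{PreTh}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Map}{\operatorname{Map}}
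\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Prsh}{\operatorname{Pr}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{A Short Proof of the Higher Monad-Theory Adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Henry and Meadows' theorem that pretheories and monads on a locally presentable $\infty$-category are related by an idempotent adjunction. We describe the theory of a monad by the operations on its forgetful functor. The adjunction is then an instance of currying, as in the classical structure-semantics adjunction. The same instance of currying shows that the models of a pretheory are monadic. The proof therefore needs neither the Barr-Beck theorem nor a verification of triangle identities.
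\end{abstract}

\tableofcontents

\section{Introduction}

A monad on an $\infty$-category involves infinitely many coherence conditions, and it is often easier to present it by a theory. A general form of this principle is the main theorem of Henry and Meadows \cite[Theorem 5.9]{HM}, which carries a theorem of Bourke and Garner \cite{BG} over to $\infty$-categories. The purpose of this paper is to give a simpler proof of it.

Let $\cE$ be a locally presentable $\infty$-category and $\cA \subset \cE$ a small dense full subcategory. An $\cA$-pretheory is an essentially surjective functor from $\cA$ to a small $\infty$-category $\cK$. Its models form the pullback
\[
\Mod_\cE(\cK) = \cE \times_{\Prsh(\cA)} \Prsh(\cK),
\]
where $\Prsh$ denotes presheaves of spaces. In the other direction, a monad $M$ on $\cE$ determines a pretheory $\Th(M)$, made of the free $M$-algebras on the objects of $\cA$. The theorem says that $\Mod_\cE(\cK)$ is the $\infty$-category of algebras for a monad $\mu^\cK$, that $\cK \mapsto \mu^\cK$ is left adjoint to $\Th$, and that this adjunction is idempotent.

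The proof in \cite{HM} has three parts. Monadicity is obtained from Lurie's Barr-Beck theorem and a study of colimits in a pullback of $\infty$-categories. A unit and a counit are then constructed separately, using a calculus of partial adjoints, the naturality of the Yoneda embedding with respect to left Kan extension, and the description of natural transformations as ends. Lastly, the two triangle composites are shown to be invertible.

\bigskip

We replace these three parts by a single equivalence. Given any functor $U:\cD \to \cE$, let $\Str(\cD)$ be the full subcategory of $\Fun(\cD,\Sp)^\op$ on the functors $\Map_\cE(a,U-)$ for $a \in \cA$. This depends on $\cD$ through precomposition, so its functoriality raises no coherence problem. Currying a functor $\cK^\op \times \cD \to \Sp$ in the two possible ways gives
\[
\Map_{/\cE}(\cD,\Mod_\cE(\cK)) \simeq \Map_{\cA/}(\cK,\Str(\cD)).
\]
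We use this as follows:

\begin{itemize}
\item If $U$ is a right adjoint with associated monad $T$, then $\Str$ inverts the comparison functor $\cD \to \cE^T$, because it only sees free objects. For $\cD = \Mod_\cE(\cK)$ the equivalence above then supplies an inverse of the comparison functor. This proves monadicity without any discussion of colimits. See Proposition~\ref{prop:monadic}.

\item For $\cD = \cE^M$ we have $\Str(\cD) \simeq \Th(M)$, and the equivalence above is the required adjunction. Idempotence follows from the Yoneda lemma. See Theorem~\ref{thm:main}.
\end{itemize}

No result of \cite{HM} is assumed. Besides basic $\infty$-category theory, we use the stability of locally presentable $\infty$-categories under pullback along right adjoints (Proposition~\ref{prop:presentable}) and three general facts about modules over a monoid (Proposition~\ref{prop:lurie}). These are due to Lurie and also underlie the original proof. In Section~\ref{sec:kleisli} we check directly that our functor $\Th$ and our unit agree with those of \cite{HM}, so that the theorem is recovered exactly as it is stated there.

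\bigskip

Several of the ideas used here come from earlier work.

For ordinary categories, the displayed equivalence is the structure-semantics adjunction of Lawvere \cite{Lawvere} and Linton \cite{Linton}. General versions of it were developed by Avery \cite{Avery} and by Lucyshyn-Wright and Parker \cite{LWP}. The closest precedent for our argument is Bourke and Garner's proof for enriched $1$-categories \cite[Section 2]{BG}, which rests on the same transposition. The criterion of Lemma~\ref{lem:theories} is also taken from \cite{BG}. Their proof first establishes monadicity by Beck's theorem. Our main observation is that the transposition already implies monadicity, and we have not found this deduction in the literature.

Proposition~\ref{prop:comparison}, on monads and right adjoint functors, is known: see Gepner, Haugseng and Kock \cite{GHK}, Heine \cite{Heine}, and \cite[Section 3]{HM}. Like these authors we derive it from Lurie's endomorphism objects. The formulation in terms of preservation of free objects appears in \cite{Heine}. We include the proof to make clear that it does not involve the Barr-Beck theorem.

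For $\infty$-categories, Kositsyn \cite{Kositsyn} has treated monads with arities by $(\infty,2)$-categorical methods, and Haugseng \cite[Section 3]{Haugseng} has given a direct account of the case of Lawvere theories. Both obtain equivalences for particular classes of monads. Finally, the comparison in Section~\ref{sec:kleisli} is a form of naturality of the Yoneda embedding, for which see \cite{HHLN,Ramzi,Lenz}. We prove the case we need using slices and the free Cartesian fibration of \cite{GHN}.

\section{Notation and preliminaries}

We follow the conventions of \cite{HTT} and \cite{HA}. We write $\Sp$ for the $\infty$-category of small spaces, and $\icat$ for the $\infty$-category of large $\infty$-categories, which need not be locally small. Mapping spaces in $\icat$, $(\icat)_{/\cE}$ and $(\icat)_{\cA/}$ are denoted $\Map$, $\Map_{/\cE}$ and $\Map_{\cA/}$. Pullbacks and fibers are meant in the $\infty$-categorical sense. We put
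\[
\Prsh(\cC) = \Fun(\cC^\op,\Sp), \qquad \cC^\vee = \Fun(\cC,\Sp)^\op .
\]
Both are always regarded as contravariant functors of $\cC$, by precomposition. The Yoneda embedding of a small $\infty$-category $\cC$ is $y_\cC : \cC \to \Prsh(\cC)$.

Given $U : \cD \to \cE$, an arrow $u : e \to Ud$ \emph{exhibits $d$ as free on $e$} if it induces an equivalence $\Map_\cD(d,-) \to \Map_\cE(e,U-)$. In that case the Yoneda lemma says that, for any $g : \cD \to \Sp$, evaluation at $u$ is an equivalence from the space of natural transformations $\Map_\cE(e,U-) \to g$ to $g(d)$.

An equivalence $\Map(Lx,z) \simeq \Map(x,Rz)$, natural in both variables, determines an adjunction $L \dashv R$, whose unit $\eta_x$ is the image of $\id_{Lx}$. The adjunction is \emph{idempotent} if $\eta R$ is invertible. It is equivalent to ask this of any one of $L\eta$, $\epsilon L$ and $R\epsilon$, where $\epsilon$ is the counit, as one sees by applying the classical statement to homotopy categories. An idempotent adjunction restricts to an equivalence between the essential images of $R$ and $L$. These consist of the objects at which $\eta$, respectively $\epsilon$, is invertible.

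The following is a special case of \cite[Theorem 5.5.3.18]{HTT}.

\begin{proposition}\label{prop:presentable}
The pullback in $\icat$ of two right adjoint functors between locally presentable $\infty$-categories is locally presentable, and its two projections are right adjoints.
\end{proposition}

We also need fiberwise functor categories. For a functor $\cX \to \cB$ and an $\infty$-category $\cD$, put $\cX^{(\cD)} = \cB \times_{\Fun(\cD,\cB)} \Fun(\cD,\cX)$.

\begin{lemma}\label{lem:fiberwise}
If $\cX \to \cB$ is a (co)Cartesian fibration, then so is $\cX^{(\cD)} \to \cB$, and its (co)Cartesian arrows are those that are (co)Cartesian at each object of $\cD$. Under straightening, $(-)^{(\cD)}$ corresponds to composition with $\Fun(\cD,-)$.
\end{lemma}

\begin{proof}
The first assertion follows from \cite[Proposition 3.1.2.1]{HTT} by base change. Together with the exponential law, it shows that $(-)^{(\cD)}$ is right adjoint to $\cD \times -$ on (co)Cartesian fibrations over $\cB$. Straightening commutes with $\cD \times -$, and hence with its right adjoint.
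\end{proof}

\section{Monads and their $\infty$-categories of algebras}
\label{sec:monads}

Let $\cC$ be a monoidal $\infty$-category acting on an $\infty$-category $\cX$. We write $\Monoid(\cC)$ for the $\infty$-category of monoids in $\cC$, and $\LMod(\cX)$ for that of pairs of a monoid and a left module over it in $\cX$. The fiber of $\LMod(\cX)$ over a monoid $T$ is denoted $\cX^T$. For objects $T \in \cC$ and $x \in \cX$, we call an arrow $T \otimes x \to x$ \emph{universal} if the induced map
\[
\Map_\cC(T',T) \to \Map_\cX(T' \otimes x,x)
\]
is an equivalence for every $T' \in \cC$. In Lurie's terminology, $T$ is then an endomorphism object of $x$. We take the following from \cite{HA}.

\begin{proposition}[Lurie]\label{prop:lurie}
In this situation:
\begin{enumerate}
\item The projection $\LMod(\cX) \to \Monoid(\cC)$ is a Cartesian fibration. An arrow is Cartesian if and only if its image in $\cX$ is invertible \cite[Corollary 4.2.3.2]{HA}.

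\item The forgetful functor $U^T : \cX^T \to \cX$ has a left adjoint $F^T$. An arrow $e \to U^T z$ exhibits $z$ as free on $e$ if and only if the composite $T \otimes e \to T \otimes U^T z \to U^T z$ is invertible \cite[Section 4.2.4]{HA}.

\item Every universal arrow $T \otimes x \to x$ is the action map of an object of $\LMod(\cX) \times_\cX \{x\}$. Every object of this $\infty$-category whose action map is universal is terminal \cite[Theorem 4.7.1.34 and Corollary 4.7.1.40]{HA}.
\end{enumerate}
\end{proposition}

For an $\infty$-category $\cE$, the simplicial monoid $\End(\cE) = \Fun(\cE,\cE)$ acts on $\cE$ by evaluation and on each $\Fun(\cD,\cE)$ by composition. The $\infty$-category of \emph{monads} on $\cE$ is $\Mnd_\cE = \Monoid(\End(\cE))$. By Proposition~\ref{prop:lurie}(1), each $U^T : \cE^T \to \cE$ is conservative, and straightening gives a functor
\[
\Mnd_\cE^\op \to (\icat)_{/\cE}, \qquad T \mapsto \cE^T, \quad f \mapsto f^* .
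\]
The objects of its essential image are the \emph{monadic} functors.

\begin{lemma}\label{lem:actions}
For any functor $U : \cD \to \cE$, the projection
\[
\LMod(\Fun(\cD,\cE)) \times_{\Fun(\cD,\cE)} \{U\} \to \Mnd_\cE
\]
is the right fibration classified by $T \mapsto \Map_{/\cE}(\cD,\cE^T)$.
\end{lemma}

\begin{proof}
The action of $\End(\cE)$ on $\cE$ is encoded by a coCartesian fibration $\cE^\circledast \to \Delta^\op \times \Delta^1$, and modules are the sections that send inert arrows to coCartesian arrows \cite[Section 4.2.2]{HA}. By Lemma~\ref{lem:fiberwise}, $(\cE^\circledast)^{(\cD)}$ encodes the pointwise action of $\Fun(\cD,\End(\cE))$ on $\Fun(\cD,\cE)$. A section of it is a functor from $\cD$ to sections of $\cE^\circledast$, and the condition on inert arrows is checked at each object of $\cD$. So the modules and monoids for the pointwise action form $\Fun(\cD,\LMod(\cE))$ and $\Fun(\cD,\Mnd_\cE)$.

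The action by composition is the base change of the pointwise action along the diagonal $\End(\cE) \to \Fun(\cD,\End(\cE))$. Since taking sections commutes with pullbacks, we get $\LMod(\Fun(\cD,\cE)) \simeq \LMod(\cE)^{(\cD)}$ over $\Mnd_\cE \times \Fun(\cD,\cE)$. By Lemma~\ref{lem:fiberwise} again, the projection in the statement is classified by
\[
T \mapsto \Fun(\cD,\cE^T) \times_{\Fun(\cD,\cE)} \{U\}.
\]
As $U^T$ is conservative, this fiber is a space, namely $\Map_{/\cE}(\cD,\cE^T)$.
\end{proof}

\begin{definition}
Let $U : \cD \to \cE$ have a left adjoint $F$, with unit $u$, and let $U' : \cD' \to \cE$ be a functor. A functor $c : \cD \to \cD'$ over $\cE$ \emph{preserves free objects} if, for every $e \in \cE$, the arrow $u_e : e \to UFe \simeq U'cFe$ exhibits $cFe$ as free on $e$.
\end{definition}

\begin{proposition}\label{prop:comparison}
Let $\cE$ be an $\infty$-category.
\begin{enumerate}
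\item The functor $\Mnd_\cE^\op \to (\icat)_{/\cE}$ is fully faithful.
\item For every right adjoint $U : \cD \to \cE$ there are a monad $T$ and a functor $c : \cD \to \cE^T$ over $\cE$ that preserves free objects. For every monad $M$, composition with $c$ is an equivalence
\[
\Map_{/\cE}(\cE^T,\cE^M) \to \Map_{/\cE}(\cD,\cE^M).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F \dashv U$ have unit $u$. Precomposition with $U$ is left adjoint to precomposition with $F$. Hence, for an endofunctor $T$, a transformation $\alpha : TU \to U$ is universal if and only if its transpose
\[
T \xrightarrow{\;Tu\;} TUF \xrightarrow{\;\alpha F\;} UF
\]
is invertible. In particular, a universal transformation exists, with $T = UF$.

Suppose now that $T$ is a monad, and that $\alpha$ is the action corresponding to a functor $c : \cD \to \cE^T$ under Lemma~\ref{lem:actions}. Then $\alpha_{Fe}$ is the action map of the algebra $cFe$. So, by Proposition~\ref{prop:lurie}(2), $\alpha$ is universal exactly when $c$ preserves free objects. Proposition~\ref{prop:lurie}(3) now says that a pair $(T,c)$ with this property exists, and that every such pair is a terminal object of the right fibration of Lemma~\ref{lem:actions}. Being terminal means that
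\begin{equation}\label{eq:terminal}
\Map_{\Mnd_\cE}(M,T) \to \Map_{/\cE}(\cD,\cE^M), \qquad f \mapsto f^* c
\end{equation}
is an equivalence for all $M$.

For any monad $T$ the identity of $\cE^T$ preserves free objects, and \eqref{eq:terminal} for $c = \id$ is assertion (1). For general $c$, the map \eqref{eq:terminal} is the equivalence $f \mapsto f^*$ of (1) followed by composition with $c$. This gives (2).
\end{proof}

\section{The monad-theory adjunction}
\label{sec:adjunction}

From now on $\cE$ is locally presentable and $\cA \subset \cE$ is a small full subcategory. We assume that $\cA$ is \emph{dense}, which means that the functor
\[
N : \cE \to \Prsh(\cA), \qquad e \mapsto \Map_\cE(-,e)
\]
is fully faithful. A presheaf in its essential image is called a \emph{nerve}.

An \emph{$\cA$-pretheory} is an essentially surjective functor $j : \cA \to \cK$ with $\cK$ essentially small. Pretheories form a full subcategory $\PTh_\cA \subset (\icat)_{\cA/}$. A morphism of pretheories is automatically essentially surjective, so it is an equivalence as soon as it is fully faithful.

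\begin{definition}\label{def:models}
The functor $\Mod_\cE : \PTh_\cA^\op \to (\icat)_{/\cE}$ is defined by the pullback
\[
\begin{tikzcd}
\Mod_\cE(\cK) \ar[r,"G_\cK"] \ar[d,"U_\cK"'] \ar[dr,phantom,"\lrcorner" very near start] & \Prsh(\cK) \ar[d,"j^*"] \\
\cE \ar[r,"N"'] & \Prsh(\cA).
\end{tikzcd}
\]
\end{definition}

Both $N$ and $j^*$ have left adjoints, given by left Kan extension. By Proposition~\ref{prop:presentable}, $U_\cK$ and $G_\cK$ have left adjoints as well. We write $L_\cK$ for the left adjoint of $G_\cK$.

\begin{definition}\label{def:structure}
The \emph{structure} $\Str(\cD)$ of a functor $U : \cD \to \cE$ is the essential image of the composite
\[
\cA \to \cE^\vee \xrightarrow{\;U^\vee\;} \cD^\vee, \qquad a \mapsto \Map_\cE(a,U-).
\]
These full subcategories are preserved by precomposition with functors over $\cE$, so they define a functor $\Str : ((\icat)_{/\cE})^\op \to (\icat)_{\cA/}$.
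\end{definition}

\begin{proposition}\label{prop:currying}
There is an equivalence
\[
\Map_{/\cE}(\cD,\Mod_\cE(\cK)) \simeq \Map_{\cA/}(\cK,\Str(\cD)),
\]
natural in $\cD \in (\icat)_{/\cE}$ and $\cK \in \PTh_\cA$. It sends $c$ to the functor $k \mapsto (G_\cK c(-))(k)$.
\end{proposition}

\begin{proof}
The exponential law gives a diagram, natural in $\cD$ and $\cK$, whose vertical maps are restriction along $j$:
\[
\begin{tikzcd}[column sep=small]
\Map(\cD,\Prsh(\cK)) \ar[r,"\sim"] \ar[d] & \Map(\cK^\op \times \cD,\Sp) \ar[r,"\sim"] \ar[d] & \Map(\cK,\cD^\vee) \ar[d] \\
\Map(\cD,\Prsh(\cA)) \ar[r,"\sim"] & \Map(\cA^\op \times \cD,\Sp) \ar[r,"\sim"] & \Map(\cA,\cD^\vee).
\end{tikzcd}
\]
The bottom row has a natural base point, obtained by restricting the functor $\Map_\cE : \cA^\op \times \cE \to \Sp$ along $U$. Take vertical fibers over it. On the left we get $\Map_{/\cE}(\cD,\Mod_\cE(\cK))$, by the universal property of the pullback. On the right we get $\Map_{\cA/}(\cK,\cD^\vee)$. Since $j$ is essentially surjective, every functor $\cK \to \cD^\vee$ under $\cA$ lands in the full subcategory $\Str(\cD)$, so this last space is $\Map_{\cA/}(\cK,\Str(\cD))$.
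\end{proof}

\begin{lemma}\label{lem:free}
Let $U : \cD \to \cE$ have a left adjoint $F$.
\begin{enumerate}
\item The functor $x \mapsto \Map_\cD(x,-)$ is an equivalence, under $\cA$, from the essential image of $F|_\cA$ to $\Str(\cD)$. In particular, $\Str(\cD)$ is a pretheory.
\item If a functor $c : \cD \to \cD'$ over $\cE$ preserves free objects, then $\Str(c)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from the equivalence $\Map_\cD(Fa,-) \simeq \Map_\cE(a,U-)$, natural in $a$, and the Yoneda lemma.

For the second, $\Str(c)$ is essentially surjective because it is a functor under $\cA$. Put $h_a = \Map_\cE(a,U'-) : \cD' \to \Sp$, so that $h_a c \simeq \Map_\cE(a,U-)$. On mapping spaces, $\Str(c)$ is the first of the two maps
\[
\Map_{\Fun(\cD',\Sp)}(h_a,h_b) \to \Map_{\Fun(\cD,\Sp)}(h_a c,h_b c) \to h_b(cFa),
\]
where the second is evaluation at the unit $u_a$. This unit exhibits both $Fa$ and $cFa$ as free on $a$. By the Yoneda lemma the second map and the composite are equivalences, and hence so is the first.
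\end{proof}

\begin{proposition}\label{prop:monadic}
For every pretheory $\cK$, the functor $U_\cK : \Mod_\cE(\cK) \to \cE$ is monadic.
\end{proposition}

\begin{proof}
Write $\cD = \Mod_\cE(\cK)$, and let $c : \cD \to \cE^T$ be given by Proposition~\ref{prop:comparison}(2). By Lemma~\ref{lem:free}(2), $\Str(c)$ is an equivalence. Hence, by Proposition~\ref{prop:currying}, composition with $c$ is an equivalence
\[
\Map_{/\cE}(\cE^T,\cD) \to \Map_{/\cE}(\cD,\cD).
\]
So there is a functor $r : \cE^T \to \cD$ with $rc \simeq \id$ over $\cE$. Then $(cr)c \simeq c$ over $\cE$, and Proposition~\ref{prop:comparison}(2) with $M = T$ gives $cr \simeq \id$. Thus $c$ is an equivalence.
\end{proof}

\begin{construction}\label{cstr:functors}
By Propositions~\ref{prop:monadic} and~\ref{prop:comparison}(1), there is an essentially unique functor $\mu^{(-)} : \PTh_\cA \to \Mnd_\cE$ equipped with a natural equivalence $\cE^{\mu^\cK} \simeq \Mod_\cE(\cK)$ over $\cE$. In the other direction we define
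\[
\Th : \Mnd_\cE \to \PTh_\cA, \qquad \Th(M) = \Str(\cE^M).
\]
Lemma~\ref{lem:free}(1) identifies $\Th(M)$ with the full subcategory of $\cE^M$ spanned by the free algebras on objects of $\cA$.
\end{construction}

\begin{construction}\label{cstr:unit}
Let $\eta_\cK : \cK \to \Str(\Mod_\cE(\cK)) \simeq \Th(\mu^\cK)$ correspond to the identity of $\Mod_\cE(\cK)$ under Proposition~\ref{prop:currying}. Naturally in $k \in \cK$ we have
\[
\eta_\cK(k) = (G_\cK -)(k) \simeq \Map_{\Prsh(\cK)}(y_\cK k, G_\cK -) \simeq \Map_{\Mod_\cE(\cK)}(L_\cK y_\cK k,-).
\]
So, when $\Th(\mu^\cK)$ is viewed as a full subcategory of $\Mod_\cE(\cK)$, the functor $\eta_\cK$ is the corestriction of $L_\cK y_\cK$. It is a functor under $\cA$ by means of the equivalence $j^* G_\cK \simeq N U_\cK$, or equivalently of the induced equivalence of left adjoints.
\end{construction}

\begin{lemma}\label{lem:theories}
For a pretheory $j : \cA \to \cK$ the following are equivalent:
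\begin{enumerate}
\item $\eta_\cK$ is an equivalence.
\item $\cK$ is equivalent in $\PTh_\cA$ to $\Th(M)$ for some monad $M$.
\item For every $k \in \cK$, the presheaf $\Map_\cK(j-,k)$ is a nerve.
\end{enumerate}
\end{lemma}

\begin{proof}
$1 \Rightarrow 2$: Take $M = \mu^\cK$.

$2 \Rightarrow 3$: For any $k \in \cE^M$, the presheaf $\Map_{\cE^M}(F^M -,k)$ on $\cA$ is $N(U^M k)$.

$3 \Rightarrow 1$: As $N$ is fully faithful, its pullback $G_\cK$ is an equivalence onto the full subcategory of presheaves whose restriction to $\cA$ is a nerve. On this subcategory $L_\cK$ is an inverse of $G_\cK$, and by assumption $y_\cK$ takes values in it. So $L_\cK y_\cK$ is fully faithful, and the morphism of pretheories $\eta_\cK$ is an equivalence.
\end{proof}

\begin{theorem}[Henry-Meadows]\label{thm:main}
Let $\cE$ be a locally presentable $\infty$-category and $\cA \subset \cE$ a small dense full subcategory. The functor $\mu^{(-)} : \PTh_\cA \to \Mnd_\cE$ is left adjoint to $\Th$. The unit has components $\eta_\cK$, and the adjunction is idempotent.
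\end{theorem}

\begin{proof}
Propositions~\ref{prop:comparison}(1) and~\ref{prop:currying} give equivalences
\[
\Map_{\Mnd_\cE}(\mu^\cK,M) \simeq \Map_{/\cE}(\cE^M,\Mod_\cE(\cK)) \simeq \Map_{\cA/}(\cK,\Th(M)),
\]
natural in $\cK$ and $M$. They send the identity of $\mu^\cK$ to $\eta_\cK$. By Lemma~\ref{lem:theories}, $\eta_{\Th(M)}$ is an equivalence for every $M$.
\end{proof}

Following \cite{BG,HM}, we call a pretheory an \emph{$\cA$-theory} if it satisfies the conditions of Lemma~\ref{lem:theories}. We call a monad $M$ \emph{$\cA$-nervous} if the square
\[
\begin{tikzcd}
\cE^M \ar[r] \ar[d,"U^M"'] & \Prsh(\Th(M)) \ar[d] \\
\cE \ar[r,"N"'] & \Prsh(\cA),
\end{tikzcd}
\]
whose top arrow is the restricted Yoneda embedding, is a pullback.

\begin{corollary}
The $\cA$-nervous monads are exactly those of the form $\mu^\cK$, and the adjunction restricts to an equivalence between $\cA$-theories and $\cA$-nervous monads.
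\end{corollary}

\begin{proof}
The counit $\epsilon_M$ corresponds to the identity of $\Th(M)$. By Proposition~\ref{prop:currying}, the functor $\epsilon_M^* : \cE^M \to \Mod_\cE(\Th(M))$ is therefore the one induced by the square above. So $M$ is $\cA$-nervous if and only if $\epsilon_M$ is invertible, and both claims follow from idempotence.
\end{proof}

\begin{remark}
Local presentability was used only to obtain left adjoints of $U_\cK$ and $G_\cK$, and density only in the implication $3 \Rightarrow 1$ of Lemma~\ref{lem:theories}.
\end{remark}

\section{Relation to the functoriality of the Kleisli category}
\label{sec:kleisli}

The functor $\mu^{(-)}$ above is defined exactly as in \cite{HM}. The pretheory $\Th(M)$ is also the same, but in \cite{HM} its dependence on $M$ comes from partial left adjoints of the functors $f^*$. We recall that construction and show that it gives the same functor. Nothing in the previous sections depends on this comparison.

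\begin{construction}\label{cstr:kleisli}
Write $p : \cX \to \cB$ for the Cartesian fibration $\LMod(\cE) \to \Mnd_\cE$. Let $\cY \subset \cX$ be the full subcategory of objects equivalent to some $(M,F^M a)$ with $a \in \cA$. For a morphism of monads $f : T \to M$, the functor
\[
\Map_{\cE^T}(F^T a,f^* -) \simeq \Map_\cE(a,U^M -)
\]
is corepresented by $F^M a$. So $f$ has a locally $p$-coCartesian lift $F^T a \to F^M a$. This lift is $p$-coCartesian because $p$ is a Cartesian fibration \cite[Corollary 5.2.2.4]{HTT}. Thus $\cY \to \cB$ is a coCartesian fibration, and we let $\Th' : \cB \to \icat$ be its straightening.

The identity monad $I$ is initial in $\cB$, and $U^I$ is an equivalence \cite[Propositions 3.2.1.8 and 4.2.4.9]{HA}. Hence $\Th'(I) \simeq \cA$, and the arrows $I \to M$ lift $\Th'$ to a functor $\Mnd_\cE \to \PTh_\cA$.
\end{construction}

This is the functor of \cite[Definition 5.5]{HM}, where the construction is applied to all free algebras and the subfunctor $\Th'$ is extracted afterwards.

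We will use that straightening is natural in the base \cite[Appendix A]{GHN}, in the following form. Let $\LFib \subset \Fun(\Delta^1,\icat)$ be the full subcategory of left fibrations with small fibers. The target functor $\LFib \to \icat$ is a Cartesian fibration, its Cartesian arrows are the pullback squares, and it is classified by $\Fun(-,\Sp)$.

\begin{proposition}\label{prop:kleisli}
The equivalences $\Th'(M) \to \Th(M)$ of Lemma~\ref{lem:free}(1) are the components of a natural equivalence of functors $\Mnd_\cE \to \PTh_\cA$.
\end{proposition}

\begin{proof}
Let $\cV_M = \cB_{M/} \times_\cB \cX$, a contravariant functor of $M$. Its objects are pairs $(f,z)$ with $f : M \to M'$ and $z \in \cE^{M'}$. Taking the source of a Cartesian lift defines a map $\Fun(\Delta^1,\cB) \times_\cB \cX \to \cX$ of Cartesian fibrations over $\cB$. It straightens to functors
\[
s_M : \cV_M \to \cE^M, \qquad (f,z) \mapsto f^* z,
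\]
natural in $M$. By the definition of Cartesian arrows, $s_M$ is right adjoint to the fully faithful functor $x \mapsto (\id_M,x)$. Therefore precomposition with $s_M$ is a fully faithful functor $s_M^* : \Fun(\cE^M,\Sp) \to \Fun(\cV_M,\Sp)$, natural in $M$.

For $x \in \cY$ over $M$, the projection $\cX_{x/} \to \cV_M$ is the slice of $\cV_M$ under $(\id_M,x)$. It is thus a left fibration, classified by
\begin{equation}\label{eq:slice}
\Map_{\cV_M}((\id_M,x),-) \simeq s_M^* \Map_{\cE^M}(x,-),
\end{equation}
naturally in $x \in \Th'(M)$. Its fibers are small since $x$ is free. By functoriality of slices, these left fibrations form a functor $\cY^\op \to \LFib$ lying over $\cV_{(-)} : \cB^\op \to \icat$. This functor sends an arrow $x \to x'$ over $M \to M'$ to the square
\[
\begin{tikzcd}
\cX_{x'/} \ar[r] \ar[d] & \cX_{x/} \ar[d] \\
\cV_{M'} \ar[r] & \cV_M .
\end{tikzcd}
\]
If the arrow is $p$-coCartesian, then by definition $\cX_{x'/} \simeq \cX_{x/} \times_{\cB_{M/}} \cB_{M'/}$, so the square is a pullback. Hence $\cY^\op \to \LFib$ preserves Cartesian arrows, and it straightens to a transformation $\Th'(M)^\op \to \Fun(\cV_M,\Sp)$ natural in $M$. By \eqref{eq:slice} this factors through the fully faithful functors $s_M^*$. We obtain a natural transformation
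\[
\Th'(M) \to (\cE^M)^\vee, \qquad x \mapsto \Map_{\cE^M}(x,-),
\]
which is an equivalence onto $\Th(M)$ by Lemma~\ref{lem:free}(1).

At the initial object $I$ it is the structure map $\cA \to \Th(I)$, so it is a transformation under $\cA$. Its naturality square along $I \to M$ is given by composition with the coCartesian arrows $(I,a) \to (M,F^M a)$, that is, by the adjunction equivalence $\Map_{\cE^M}(F^M a,-) \simeq \Map_\cE(a,U^M -)$. So its components agree with those of Lemma~\ref{lem:free}(1) as functors under $\cA$.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:main} holds for the functors and the unit defined in \cite[Section 5]{HM}.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:kleisli} we have an idempotent adjunction $\mu^{(-)} \dashv \Th'$. By Construction~\ref{cstr:unit}, the components of its unit are the corestrictions of the functors $L_\cK y_\cK$. These are also the components of the transformation defined in \cite[Construction 5.6]{HM}. Being a unit is a condition on the components of a natural transformation \cite[Definition 5.2.2.7]{HTT}, so that transformation is a unit.
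\end{proof}

\end{document}
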